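\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsfonts,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\MT}{\mathcal T}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\vol}{vol}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Number of Delone Subdivisions of Lattices:\\ Triangulations versus Rigid Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the growth rate of Voronoi's second reduction theory. Up to equivalence, $d$-dimensional lattices have $\exp(\frac12d^3\log d+O(d^3))$ Delone subdivisions. The same formula holds for Delone triangulations and for rigid lattices. Hence rigidity, a property of the Leech lattice and of $\mathsf E_8$, is as abundant as it can be on this scale. We also obtain an upper bound for the number of locally optimal lattice coverings.
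\end{abstract}

\section{Introduction}

In 1908 Voronoi \cite{Vor} classified lattices by their Delone subdivisions. His classification underlies the exact approach to the lattice covering problem: by Barnes and Dickson \cite{BD,Dic}, each Delone triangulation contributes at most one locally optimal covering. The covering problem is now solved up to dimension $6$, the last case by Garber \cite{Gar}.

The obstacle is the size of the classification. Let $\mathsf S_d$ be the number of Delone subdivisions in dimension $d$, $\mathsf T_d$ the number of Delone triangulations, and $\mathsf R_d$ the number of rigid lattices, all up to equivalence. The known values are (see \cite{DGSW,BG}):
\[
\begin{array}{c|ccccc}
d&1&2&3&4&5\\\hline
\mathsf S_d&1&2&5&52&110244\\
\mathsf T_d&1&1&1&3&222\\
\mathsf R_d&1&0&0&1&7
\end{array}
\]
Sch\"urmann and Vallentin \cite{SV} met this explosion when they showed that $\mathsf E_8$, unlike the Leech lattice, is not a locally optimal covering. They had to abandon the enumeration even of those Delone triangulations which refine the single subdivision of $\mathsf E_8$.

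For Voronoi's first reduction theory, van Woerden \cite{vW} proved that there are at most $\exp(O(d^2\log d))$ perfect forms. To our knowledge, the order of growth of the second theory has not been determined before. We find it, with its leading constant.

\begin{theorem}\label{th:main}
Both $\log\mathsf S_d$ and $\log \mathsf T_d$ equal $\frac12d^3\log d+O(d^3)$.
\end{theorem}

Rigid lattices are those determined up to similarity by their Delone subdivision. In \cite{SV} it is shown that the Leech lattice and $\mathsf E_8$ are rigid. The table suggests that such lattices are scarce, but asymptotically this is not so.

\begin{theorem}\label{th:rigid}
We have $\log\mathsf R_d=\frac12d^3\log d+O(d^3)$.
\end{theorem}

The Leech lattice and $\mathsf E_8$ are integral with minimum $4$ and $2$. Other rigid lattices are arithmetically very different.

\begin{corollary}\label{cor:height}
In every large dimension $d$ there is a rigid form all of whose integer-valued positive multiples have minimum at least $d!\,e^{-O(d)}$.
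\end{corollary}

Section~\ref{sec:basics} fixes the terminology. In Section~\ref{sec:upper} we prove the upper bound by encoding a triangulation in one integer matrix. This uses Rajan's optimality property of Delone triangulations \cite{Raj} and the idea of the secondary polytope \cite{GKZ}. The lower bounds occupy Sections~\ref{sec:glue}--\ref{sec:lower}. They use lattices of Voronoi's first kind \cite{CS}, glued to a lattice of very small dimension. The result is analogous to the count of threshold functions, where Chow's parameters \cite{Chow} give an upper bound and Zuev \cite{Zuev} found the asymptotics.

Section~\ref{sec:remarks} returns to coverings. We do not decide whether the Leech lattice is a globally optimal covering.

\section{Quadratic Forms, Delone Subdivisions and Secondary Cones}\label{sec:basics}

Let $L\subset\R^d$ be a lattice and $Q$ a positive definite quadratic form (PQF). Put $D=\binom{d+1}2$. A \emph{power function} of a quadratic form is the form minus an affine function. If a power function of $Q$ is nonnegative on $L$, then its zeros in $L$, if any, are the vertices of a \emph{Delone polytope}. These polytopes, of all dimensions, form the \emph{Delone subdivision} $\Del(Q)$. Two subdivisions are \emph{equivalent} if a linear automorphism of $L$ maps one to the other.

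The forms with a given Delone subdivision make up its \emph{secondary cone}. We use the following facts from Voronoi's theory (\cite{Vor}, see also \cite[\S2]{SV}). The closed secondary cones are pointed polyhedral cones. They fit together face to face, and locally finitely among the PQFs. A PQF $Q$ lies in the closed cone of a Delone subdivision if and only if that subdivision refines $\Del(Q)$. The cones of dimension $D$ belong to the Delone triangulations. A PQF is \emph{rigid} if its cone has dimension $1$.

In particular, $\Del(Q)$ is determined by the set of Delone triangulations which refine it. Also, a positive definite extreme ray of a closed secondary cone is rigid. Clearly $\mathsf T_d,\mathsf R_d\le\mathsf S_d$.

\begin{lemma}\label{lem:test}
Let $Q'$ lie in the closed secondary cone of a subdivision $\mathcal D$, and let $P'$ be a power function of $Q'$ vanishing on a finite set $\sigma\subset L$. Let $z^+,z^-\in L$ have their midpoint in the affine hull of $\sigma$.
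\begin{enumerate}
\item[(a)] If the barycenter of $\sigma$ is a convex combination of points of $\sigma$ lying in one polytope of $\mathcal D$, then $P'(z^+)+P'(z^-)\ge0$.
\item[(b)] If $\sigma\cup\{z^+,z^-\}$ lies in one polytope of $\mathcal D$, then $P'(z^+)+P'(z^-)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu,\nu$ be finitely supported probability measures on $L$ with the same mean, where $\mu$ is supported in one polytope of $\mathcal D$. Then $\int Q'd\mu\le\int Q'd\nu$. If $\Del(Q')=\mathcal D$, this follows by passing to the power function of that polytope. In general it follows by continuity.

The barycenter of $\sigma$ is a relative interior point of $\conv\sigma$. So it is the mean of a measure $\nu$ which gives mass $\varepsilon>0$ to each of $z^\pm$ and the rest to $\sigma$. Taking for $\mu$ the given convex combination proves (a). For (b), also exchange $\mu$ and $\nu$.
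\end{proof}

\section{The Upper Bound}\label{sec:upper}

Let $L=\Z^d$. For a Delone triangulation $\MT$ define
\[
M(\MT)=\sum_{S}d!\vol(S)\sum_{\{v,w\}\text{ edge of }S}(v-w)(v-w)^t,
\]
where $S$ runs through the $d$-simplices of $\MT$ modulo translations. This is a symmetric integer matrix, and the weights $d!\vol(S)$ add up to $d!$. It is a weighted version of the moment matrix which gives the local optimality of the Leech lattice in \cite[\S4]{SV}.

\begin{lemma}\label{lem:rajan}
For a PQF $Q$, the Delone triangulations minimizing $\trace(QM(\MT))$ are exactly those which refine $\Del(Q)$.
\end{lemma}

\begin{proof}
Let $Q_\MT$ be the function which agrees with $Q$ on $\Z^d$ and is affine on each simplex of $\MT$. At a point $x=\sum\lambda_iv_i$ of a simplex,
\[
Q_\MT(x)-Q[x]=\sum_{i<j}\lambda_i\lambda_jQ[v_i-v_j].
\]
The mean of $\lambda_i\lambda_j$ over the simplex is $1/((d+1)(d+2))$. Hence
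\[
\trace(QM(\MT))=(d+2)!\int_{[0,1]^d}(Q_\MT-Q).
\]
The function $Q_\MT$ is at least the lower convex envelope of $Q|_{\Z^d}$. The two coincide exactly when $\MT$ refines $\Del(Q)$.
\end{proof}

\begin{lemma}\label{lem:reduced}
In a basis which is LLL-reduced for $Q$, the difference of two vertices of a Delone polytope has coordinates of absolute value at most $3^d$.
\end{lemma}

\begin{proof}
Let $v,w$ be two such vertices and $P$ the power function of the polytope. For $u\in L$,
\[
0\le P(v-u)+P(w+u)=\tfrac12\bigl(Q[v-w-2u]-Q[v-w]\bigr).
\]
So $x=v-w$ is shortest in its class modulo $2L$.

Let $b_1,\dots,b_d$ be the basis, with Gram--Schmidt vectors $b_i^*$ and coefficients $\mu_{ji}$. Reducedness \cite{LLL} gives $|\mu_{ji}|\le\frac12$ for $j>i$, and $Q[b_j^*]\le2^{i-j}Q[b_i^*]$ for $j\le i$. The orthogonal projection of $x$ to the span of $b_1,\dots,b_i$ cannot be shortened by adding a vector of $2\Z b_1+\dots+2\Z b_i$. Its squared length is therefore at most $\sum_{j\le i}Q[b_j^*]\le2^iQ[b_i^*]$.

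Thus the coefficient $\xi_i$ of $b_i^*$ in $x$ satisfies $|\xi_i|\le2^{d/2}$. From $x_i=\xi_i-\sum_{j>i}\mu_{ji}x_j$ we get $|x_i|\le2^{d/2}(3/2)^{d-i}\le3^d$.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\log\mathsf S_d\le\frac12d^3\log d+O(d^3)$.
\end{proposition}

\begin{proof}
Consider the Delone triangulations whose edge vectors have coordinates at most $3^d$ in absolute value. Their matrices $M(\MT)$ have entries of absolute value at most $B=d!\,D\,9^d$. Let $\Sigma$ be the convex hull of these matrices.

Every subdivision is equivalent to $\Del(Q)$ for a reduced form $Q$. By Lemma~\ref{lem:reduced}, all Delone triangulations refining $\Del(Q)$ are among those considered. By Lemma~\ref{lem:rajan}, they are exactly the ones for which $M(\MT)$ lies in the face of $\Sigma$ minimizing $\trace(Q\,\cdot\,)$. So this face determines $\Del(Q)$.

A face of dimension $k$ is determined by $k$ and the sum of $k+1$ affinely independent vertices, since their average lies in its relative interior. Hence
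\[
\mathsf S_d\le(D+1)\bigl(2(D+1)B+1\bigr)^D .
\]
Finally, $\log B=d\log d+O(d)$.
\end{proof}

\section{A Family of Glued Lattices}\label{sec:glue}

From now on $d$ is large. We construct forms with about $d^2/2$ free parameters. Their Delone subdivisions record the integer parts of about $d!$ different sums of these parameters.

\subsection*{The lattice}

Put $r=\lceil\log_2d\rceil$ and $K=\lceil7\log_2d\rceil$. Choose $p\in\{0,1,2,3\}$ so that $m=d-4Kr-p$ is of the form $m=2n$ with $n$ odd. Then $d-m=O(\log^2d)$.

Label $1,\dots,m$ by distinct words in $\{0,1\}^r$. Choose the set of labels to be closed under complementation, to contain the $r$ unit words, and to avoid the zero word. This is possible since $2r\le m\le2^r-2$. Let $A_k$ be the set of indices whose $k$-th letter is $1$, and $B_k$ its complement. Then:
\begin{itemize}
\item $|A_k|=|B_k|=n$, and every index lies in some $A_k$;
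\item any two indices are separated by some $A_k$, and indices with complementary labels are separated by all of them;
\item the index $i_k$ labelled by the $k$-th unit word lies only in $A_k$.
\end{itemize}

Split the other $d-m$ coordinates into sets $J_1,\dots,J_r$ with union $J$, and give them weights $\rho_l$. Each $J_k$ has four coordinates of each weight $1,2,4,\dots,2^{K-1}$, and $J_1$ has $p$ further coordinates of weight $2$. We write $\rho(I)=\sum_{l\in I}\rho_l$, and likewise for other weights. For $I\subseteq J_k$ put
\[
t(I)=\tfrac12\rho(J_k)-\rho(I)\in\Z .
\]

\begin{lemma}\label{lem:ruler}
Let $t$ be an integer with $|t|\le m^6$. Let $E_1,E_2\subset J_k$ be disjoint, with $|E_1\cup E_2|\le3$ and $\rho(E_1)=\rho(E_2)$. Then some $R\subseteq J_k\setminus(E_1\cup E_2)$ satisfies $t(R\cup E_1)=t(R\cup E_2)=t$. In particular, taking $E_1=E_2=\emptyset$, every such $t$ is a value $t(I)$.
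\end{lemma}

\begin{proof}
Let $e=\rho(E_1)$, so that $e\le2^{K-1}$. The remaining coordinates still include each weight $1,2,\dots,2^{K-1}$. So their subset sums are all the integers from $0$ to $\rho(J_k)-2e$. The required sum $\frac12\rho(J_k)-t-e$ is in this range, because $|t|\le\frac12\rho(J_k)-e$.
\end{proof}

Write points of $\R^d$ as $(x,y)\in\R^m\times\R^J$, and let
\[
L=\Z^d+\Z g_1+\dots+\Z g_r,\qquad g_k=\tfrac12(\one_{A_k},\one_{J_k}).
\]

\subsection*{The forms}

We consider forms of the shape
\begin{equation}\label{eq:shape}
Q[x,y]=\sum_iw_ix_i^2+\sum_{i<j}a_{ij}(x_i-x_j)^2+\sum_{l\in J}b_ly_l^2 .
\end{equation}
The vector $a$ is indexed by unordered pairs. Let $Q_1[x]$ be the sum of the first two terms, and put
\[
N_k(Q)=Q_1[\tfrac12\one_{A_k}]=\tfrac14\Bigl(w(A_k)+\sum_{i\in A_k,\,j\in B_k}a_{ij}\Bigr),\qquad N=m^6/8\in\Z .
\]
Call $(a,\beta)$, with $\beta\in\R^r$, \emph{admissible} if
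\[
m^2-1\le a_{ij}\le m^2+2,\qquad|\beta_k-1|\le m^{-3}.
\]
For such parameters define $Q_{a,\beta}$ by \eqref{eq:shape} as follows. Put $b_l=2\beta_k\rho_l$ for $l\in J_k$. Put $w_i=m^5$ for $i\notin\{i_1,\dots,i_r\}$, and choose $w_{i_k}$ so that $N_k(Q_{a,\beta})=\beta_kN$. Since $4N=nm^5$, we have
\begin{equation}\label{eq:sizes}
\sum_{i<j}a_{ij}\le m^4-1,\qquad m^4<w_i\le2m^5 .
\end{equation}

\subsection*{Some Delone polytopes}

Let $\pi$ be a linear order $\prec$ on $\{1,\dots,m\}$, and let $S_\pi$ be the set of the $m+1$ indicator vectors of its initial segments. For $I\subseteq J$ let $C_I$ be the set of $0/1$ vectors supported in $I$. For any form \eqref{eq:shape} put
\begin{align*}
P_\pi(x)&=\sum_iw_ix_i(x_i-1)+\sum_{i\prec j}a_{ij}(x_i-x_j)(x_i-x_j-1),\\
P_I(y)&=\sum_{l\in I}b_ly_l(y_l-1)+\sum_{l\notin I}b_ly_l^2 .
\end{align*}
Then $P_\pi+P_I$ is a power function vanishing on $S_\pi\times C_I$. Likewise $Q_1+P_I$ is a power function vanishing on $\{0\}\times C_I$.

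Fix $k$. Since $n$ is odd, each $j\in B_k$ has a \emph{short side} in $\pi$, containing fewer than $n/2$ elements of $A_k$. Let $c_k(\pi)$ be the $0/1$ vector marking the pairs $\{i,j\}$ with $j\in B_k$, $i\in A_k$ and $i$ on the short side of $j$.

Define $x^\pi$ to be $\frac12$ on $A_k$. For $j\in B_k$ let $x_j^\pi=1$ if the short side precedes $j$, and $x_j^\pi=0$ otherwise. For $I\subseteq J_k$ put $y^\pm=\frac12\one_I\pm\frac12\one_{J_k\setminus I}$.

At $x^\pi$, the terms of $P_\pi$ for pairs inside $A_k$ or inside $B_k$ vanish. A mixed pair contributes $\frac34a_{ij}$ if it is marked and $-\frac14a_{ij}$ if not. Hence, for every form \eqref{eq:shape},
\begin{equation}\label{eq:values}
P_\pi(x^\pi)=\langle c_k(\pi),a\rangle-N_k(Q),\qquad P_I(y^\pm)=\tfrac14b(J_k)-\tfrac12b(I).
\end{equation}
For $Q_{a,\beta}$ the second value is $\beta_kt(I)$.

\begin{proposition}\label{prop:walls}
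Let $Q=Q_{a,\beta}$ with $(a,\beta)$ admissible.
\begin{enumerate}
\item[(a)] If $I\subseteq J$ and $|I|\le2$, then $S_\pi\times C_I$ is the vertex set of a Delone polytope.
\item[(b)] Let $0\le s\le m^4$ be an integer, and let $I\subseteq J_k$ have $t(I)=N-s$. Put
\[
F=\langle c_k(\pi),a\rangle-s\beta_k .
\]
Then $P_\pi+P_I$ has the value $F$ at both lattice points $(x^\pi,y^\pm)$. If $F>0$, then $S_\pi\times C_I$ is the vertex set of a Delone polytope. If $F=0$, then this set and the two points lie in one Delone polytope.
\item[(c)] If $I\subseteq J_k$ has $t(I)=-N$, then $\{0\}\times C_I$ and the two lattice points $(\pm\frac12\one_{A_k},y^\pm)$ lie in one Delone polytope.
\end{enumerate}
\end{proposition}

\begin{proof}
On $\Z^d$ every term of our power functions is nonnegative, and their zeros are exactly $S_\pi\times C_I$ and $\{0\}\times C_I$ respectively.

On any other coset of $\Z^d$ in $L$, the vector $y$ is half-integral on at least one block $J_h$ and integral on the remaining blocks. An integral block contributes a nonnegative amount to $P_I$. A half-integral block contributes at least $\beta_ht(I\cap J_h)$. Moreover $Q_1\ge0$, and $P_\pi\ge-m^6$ everywhere by \eqref{eq:sizes}.

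In (a) we have $t(I\cap J_h)\ge2^K-2\ge d^7-2$ for every $h$. So the power function is positive outside $\Z^d$, which proves (a).

In (b) and (c), a half-integral block $J_h$ with $h\ne k$ contributes at least $d^7$, while $J_k$ contributes at least $-2m^6$. So the power function is positive outside $\Z^d$ and $g_k+\Z^d$. On $g_k+\Z^d$ the minimum of $P_I$ is $\beta_kt(I)$, attained at $y^\pm$.

On $\frac12\one_{A_k}+\Z^m$, every term of $Q_1$ is minimal at $\pm\frac12\one_{A_k}$, where $Q_1=\beta_kN$. This proves (c).

For (b), by \eqref{eq:values} it remains to show that $x^\pi$ minimizes $P_\pi$ on $\frac12\one_{A_k}+\Z^m$. Suppose that $x$ is not equal to $\frac12$ on $A_k$, or not $0/1$-valued on $B_k$. Compared with $x^\pi$, the first sum in $P_\pi$ then increases by at least $\min w_i$, and the second decreases by at most $\sum a_{ij}$. By \eqref{eq:sizes}, such an $x$ is not a minimizer.

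For the remaining $x$, the terms for pairs inside $B_k$ are nonnegative. The other terms add up to $-N_k(Q)$ plus, for each $j\in B_k$, the sum of $a_{ij}$ over those $i\in A_k$ on one side of $j$. The value $x_j$ selects the side. The short side gives the smaller sum, because $(n-1)(m^2+2)<(n+1)(m^2-1)$. So $x^\pi$ is a minimizer.
\end{proof}

\section{Small Cells in a Hyperplane Arrangement}\label{sec:cells}

Proposition~\ref{prop:walls} leads to the hyperplanes
\begin{equation}\label{eq:hyper}
\langle c_k(\pi),a\rangle=s\beta_k\qquad(1\le k\le r,\ \pi\text{ an order},\ s=0,1,\dots,m^4).
\end{equation}
We show that a typical cell of this arrangement is very small in every direction. Put
\[
\delta=\frac{m^{12}}{((n-1)!)^2},\qquad\text{so that}\qquad\log(1/\delta)=d\log d+O(d).
\]

\begin{proposition}\label{prop:cells}
There is a set $G\subset[m^2,m^2+1]^{\binom m2}$ of volume at least $\frac12$ with the following property. For $a\in G$, no number $\langle c_k(\pi),a\rangle$ with $c_k(\pi)\neq0$ is an integer. If $k$ is fixed and a real vector $a'$ satisfies
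\begin{equation}\label{eq:same}
(\langle c_k(\pi),a\rangle-s)(\langle c_k(\pi),a'\rangle-s)\ge0\qquad\text{for all $\pi$ and $s=0,\dots,m^4$},
\end{equation}
then $|a'_{ij}-a_{ij}|\le8\delta$ for all $i\in A_k$, $j\in B_k$.
\end{proposition}

\begin{proof}
Fix $k$, $i\in A_k$ and $j\in B_k$. Consider the $((n-1)!)^2$ orders
\[
u_1\prec v_1\prec u_2\prec v_2\prec\dots\prec u_n\prec v_n,\qquad u_q\in A_k,\ v_q\in B_k,\ u_1=i,\ v_1=j .
\]
The short side of $v_q$ meets $A_k$ in $\{u_1,\dots,u_q\}$ if $q<n/2$, and in $\{u_{q+1},\dots,u_n\}$ otherwise. These two chains of sets are distinguished by whether they contain $i$, and together they determine the order. So the vectors $c_k(\pi)$ are distinct. Call this family of vectors $\mathcal C$.

Exchanging $i$ and $j$ in each order gives a second family, $\mathcal C-e_{ij}$, where $e_{ij}$ is the unit vector of the pair $\{i,j\}$. Each family consists of distinct nonzero $0/1$ vectors, so any two of its members are linearly independent.

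Choose $a$ uniformly in the cube. For linearly independent integer vectors $c,c'$, the map $a\mapsto(\langle c,a\rangle,\langle c',a\rangle)$ induces a surjective homomorphism of tori. So, within one family, the numbers $\langle c,a\rangle$ modulo $1$ are uniform and pairwise independent.

Fix one family, with mean vector $\bar c$, and fix a sign. Let $X_c$ be the indicator of the event $\pm\langle c,a\rangle\in(0,\delta)+\Z$. Put $\lambda=m^{12}$ and
\[
Y=\sum_cX_c,\qquad Y_e=\sum_cc_eX_c\quad(e\in A_k\times B_k).
\]
These variables have means $\lambda$ and $\lambda\bar c_e$, and variances at most $\lambda$. By Chebyshev's inequality, each of the conditions
\begin{equation}\label{eq:cheb}
Y\le2\lambda,\qquad|Y_e-\lambda\bar c_e|\le m^{-3}\lambda
\end{equation}
fails with probability at most $m^{-6}$. Over all $k,i,j$, both families and both signs there are at most $m^5$ conditions. Let $G$ be the set where all of them hold, with the null set removed on which some $\langle c_k(\pi),a\rangle$ with $c_k(\pi)\ne0$ is an integer.

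Let $a\in G$ and assume \eqref{eq:same}. Put $\xi=a'-a$, and let $\Delta$ be the maximum of $|\xi_e|$ over $e\in A_k\times B_k$. If $X_c=1$, then \eqref{eq:same} and \eqref{eq:sizes} give $\pm\langle c,\xi\rangle\ge-\delta$. Sum over these $c$ and use \eqref{eq:cheb} for both signs. This gives
\[
|\langle\bar c,\xi\rangle|\le2\delta+n^2m^{-3}\Delta .
\]
The means of the two families differ by $e_{ij}$. Therefore $|\xi_{ij}|\le4\delta+\Delta/2$. As $i$ and $j$ were arbitrary, $\Delta\le8\delta$.
\end{proof}

\begin{corollary}\label{cor:vertex}
For every $a\in G$ there is an admissible $(a^*,\beta^*)$ with $\beta_1^*=1$ and $\|a^*-a\|_\infty\le30\delta$, such that the hyperplanes \eqref{eq:hyper} containing it intersect in a line.
\end{corollary}

\begin{proof}
Consider the polyhedron of all $(a',\beta')$ with $\beta_1'=1$, $\frac12\le\beta_k'\le2$, and
\[
(\langle c_k(\pi),a\rangle-s)(\langle c_k(\pi),a'\rangle-s\beta_k')\ge0\qquad\text{for all }k,\pi,s.
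\]
It contains $(a,\one)$. Proposition~\ref{prop:cells}, applied to $a'/\beta_k'$, gives $|a'_{ij}/\beta'_k-a_{ij}|\le8\delta$ whenever $A_k$ separates $i$ and $j$.

A pair with complementary labels is separated by both $A_1$ and $A_k$, whence $|\beta_k'-1|\le17\delta/m^2$. Every pair is separated by some $A_k$, whence $\|a'-a\|_\infty\le30\delta$. So the polyhedron is a polytope on which the bounds $\frac12\le\beta_k'\le2$ are never attained. Take any of its vertices.
\end{proof}

\section{Many Triangulations and Many Rigid Forms}\label{sec:lower}

We have
\begin{equation}\label{eq:count}
\log\Bigl(\tfrac12(60\delta)^{-\binom m2}\Bigr)=\tfrac12d^3\log d+O(d^3).
\end{equation}
In view of Proposition~\ref{prop:upper}, it suffices to produce $\frac12(60\delta)^{-\binom m2}$ triangulations and as many rigid forms, with at most $d^{O(d^2)}$ of them in any equivalence class.

\begin{proof}[Proof of Theorem~\ref{th:main}]
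For $a\in G$ choose a Delone triangulation $\MT_a$ refining $\Del(Q_{a,\one})$. We claim that $\MT_a$ determines the sign of every nonzero number $F=\langle c_k(\pi),a\rangle-s$.

Choose $I\subseteq J_k$ with $t(I)=N-s$ by Lemma~\ref{lem:ruler}, and put $\sigma=S_\pi\times C_I$. Let $\tau$ be the smallest simplex of $\MT_a$ containing the barycenter of $\sigma$. If $F>0$, then $\sigma$ spans a Delone polytope of $Q_{a,\one}$ by Proposition~\ref{prop:walls}(b). So all vertices of $\tau$ belong to $\sigma$.

Conversely, suppose that all vertices of $\tau$ belong to $\sigma$. The midpoint of the two points $(x^\pi,y^\pm)$ lies in the affine hull of $\sigma$. So Lemma~\ref{lem:test}(a), applied to $\MT_a$ and $Q_{a,\one}$, gives $F\ge0$. This proves the claim.

By Proposition~\ref{prop:cells}, $\MT_a=\MT_{a'}$ now implies $\|a-a'\|_\infty\le8\delta$. Since $G$ has volume at least $\frac12$, there are at least $\frac12(16\delta)^{-\binom m2}$ distinct triangulations $\MT_a$.

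All the forms $Q_{a,\one}$ satisfy
\begin{equation}\label{eq:poly}
d^{-C}|z|^2\le Q[z]\le d^C|z|^2
\end{equation}
with an absolute constant $C$. An edge of $\MT_a$ has $Q$-length at most twice the covering radius. It is therefore one of the $d^{O(d)}$ vectors of $\frac12\Z^d$ of length $d^{O(1)}$. An equivalence between two of our triangulations is determined by $d$ independent edges and their images. So each class contains at most $d^{O(d^2)}$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Let $a\in G$. Take $(a^*,\beta^*)$ from Corollary~\ref{cor:vertex}, and put $Q^*=Q_{a^*,\beta^*}$. We first determine the shape of an arbitrary form $Q'$ in the closed secondary cone of $\Del(Q^*)$.

\emph{Step 1: $Q'$ has the shape \eqref{eq:shape}, with $w_i'\ge0$.}
Let $u,v$ be distinct standard basis vectors, at least one of which belongs to $J$. By Proposition~\ref{prop:walls}(a), the points $0,u,v,u+v$ lie in one Delone polytope. Lemma~\ref{lem:test}(b), with $\sigma=\{0,u,v\}$ and $z^\pm=u+v$, shows that $u$ and $v$ are orthogonal for $Q'$. Every form on $\R^m$ can be written as $Q_1$ with real coefficients. So $Q'$ has the shape \eqref{eq:shape}, with coefficients $w',a',b'$.

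If $\pi$ begins with $i$, then $P'_\pi(\one+e_i)=2w_i'$. Lemma~\ref{lem:test}(a), with $\sigma=S_\pi\times\{0\}$, gives $w_i'\ge0$.

\emph{Step 2: there are numbers $\beta_k'$ with $b_l'=2\beta_k'\rho_l$ on $J_k$ and $N_k(Q')=\beta_k'N$.}
By Proposition~\ref{prop:walls}(c), Lemma~\ref{lem:test}(b) and \eqref{eq:values},
\begin{equation}\label{eq:pin}
N_k(Q')+\tfrac14b'(J_k)-\tfrac12b'(I)=0\qquad\text{for all }I\subseteq J_k\text{ with }t(I)=-N.
\end{equation}
Comparing two such sets from Lemma~\ref{lem:ruler} gives $b'(E_1)=b'(E_2)$. Take first two single coordinates of equal weight. Then take two coordinates of weight $2^q$ and one of weight $2^{q+1}$. It follows that $b'$ is proportional to $\rho$ on $J_k$. Now \eqref{eq:pin} gives $N_k(Q')=\beta_k'N$.

\emph{Step 3: $(a',\beta')$ is a multiple of $(a^*,\beta^*)$.}
Suppose that a hyperplane \eqref{eq:hyper} contains $(a^*,\beta^*)$, and choose $I\subseteq J_k$ with $t(I)=N-s$. Then the case $F=0$ of Proposition~\ref{prop:walls}(b) applies to $Q^*$. Lemma~\ref{lem:test}(b), equation \eqref{eq:values} and Step~2 give
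\[
0=\langle c_k(\pi),a'\rangle-\beta_k'N+\beta_k'(N-s).
\]
So the hyperplane contains $(a',\beta')$. These hyperplanes meet in a line, which proves the assertion.

\medskip
Now write $Q^*$ as a sum of forms on extreme rays of its closed cone. One of them has $\beta_1'>0$. Scale it so that $\beta_1'=1$, and call it $Q'$. By the three steps,
\[
a'=a^*,\qquad b'=b^*,\qquad w'\ge0,\qquad w'(A_k)=w^*(A_k)\quad\text{for all }k.
\]
Hence $w_i'\le2m^6$ for every $i$, and $w_i'\ge1$ for some $i$. For this $i$ and every $j\neq i$ we have $x_j^2\le2x_i^2+2(x_i-x_j)^2\le2Q_1'[x]$. So $Q'$ is positive definite and satisfies \eqref{eq:poly}, after enlarging $C$. As it spans an extreme ray, it is rigid.

The parameter vector $a'$ of $Q'$ is within $30\delta$ of $a$. As $a$ runs through $G$, we therefore obtain at least $\frac12(60\delta)^{-\binom m2}$ distinct rigid forms, all normalized by $\beta_1'=1$.

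Suppose that two of them satisfy $Q''[z]=\kappa Q'[Uz]$, where $U$ is an automorphism of $L$. Determinants and \eqref{eq:poly} show that $\kappa^{\pm1}\le d^{O(1)}$. So the columns of $U$ are vectors of $\frac12\Z^d$ of length $d^{O(1)}$. Given $Q'$, the matrix $U$ determines $\kappa$ through the normalization. Each class thus contains at most $d^{O(d^2)}$ of our forms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:height}]
Let $Q'$ be one of the rigid forms just constructed. Suppose that $\kappa Q'$ is integer-valued on $L$ with minimum at most $H$. By \eqref{eq:poly}, the matrix of $2\kappa Q'$ in the standard basis has integer entries of size at most $d^{O(1)}H$. This matrix determines $Q'$. So at most $(d^{O(1)}H)^D$ of our forms have such a multiple. Comparison with \eqref{eq:count} gives the claim.
\end{proof}

\section{Remarks on the Covering Problem}\label{sec:remarks}

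Barnes and Dickson \cite{BD,Dic} proved that the closed secondary cone of a Delone triangulation contains, up to scaling, at most one form giving a locally optimal lattice covering. Theorem~\ref{th:main} therefore yields the following bound.

\begin{corollary}
Up to similarity, there are at most $\exp(\frac12d^3\log d+O(d^3))$ locally optimal lattice coverings in dimension $d$.
\end{corollary}

We have no matching lower bound for local optima. Theorem~\ref{th:main} does give the exact order, on the logarithmic scale, of the number of cases in a search through all Delone triangulations.

For their solution of the covering problem in dimension $5$, Ryshkov and Baranovskii \cite{RB} grouped together the triangulations with the same edges. These groups are called \emph{C-types}. The saving is very large.

\begin{proposition}
There are at most $\exp(O(d^3))$ inequivalent C-types. Hence some C-type contains $\exp(\frac12d^3\log d+O(d^3))$ inequivalent Delone triangulations.
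\end{proposition}

\begin{proof}
Let $Q$ be a reduced form whose Delone subdivision is a triangulation. By Voronoi's theorem \cite{Vor}, each nonzero class of $\Z^d/2\Z^d$ has a unique pair $\pm v$ of shortest vectors, and these are the edge vectors. Among all systems of representatives, taken up to signs, they uniquely minimize $\trace(Q\sum vv^t)$. So the integer matrix $\sum vv^t$ determines the C-type. By Lemma~\ref{lem:reduced} its entries are at most $18^d$ in absolute value. The second assertion now follows from Theorem~\ref{th:main}.
\end{proof}

The Leech lattice is both rigid and a locally optimal covering \cite{SV}. Theorem~\ref{th:rigid} shows that the first property is plentiful in high dimensions. We do not know whether the two properties occur together in infinitely many dimensions.

\end{document}
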